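\documentclass{amsart}

\usepackage{amssymb,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Wi}{\mathbf{W}^{-1}}
\newcommand{\Wbar}{\overline{\mathbf{W}}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\three}{\mathbf{3}}
\newcommand{\five}{\mathbf{5}}
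\newcommand{\NR}{\mathrm{N}^{\mathrm{R}}}
\newcommand{\Ner}{\mathrm{N}_\infty}
\newcommand{\Cati}{\mathrm{Cat}_\infty}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\T}{\mathrm{T}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{\MakeUppercase{Necessary and sufficient calculi of fractions in relative $\infty$-categories}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazel-Gee proved that if a relative $\infty$-category admits a \textit{homotopical three-arrow calculus}, then three-arrow zigzags compute its hom-spaces and its Rezk nerve is a Segal space. We replace this hypothesis by a strictly weaker one which is \textit{equivalent} to these two conclusions together. We do the same for every shape of zigzag with one unrestricted arrow. In the limit, this gives a necessary and sufficient condition for the Rezk nerve of an arbitrary relative $\infty$-category to be a Segal space, and we determine when it is then complete.

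We also show that the single instance $(i,j)$ of the three-arrow calculus makes three-arrow zigzags an $(i+j-2)$-connected approximation to the hom-spaces, and that this bound is optimal.

Finally, we study the converse of the three-arrow formula. The naive converse is false. However, for a saturated relative $\infty$-category the formula holds \textit{after every base change} if and only if there is an \textit{acyclic} three-arrow calculus. This rests on a characterization of universal localizations.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\subsection{How much calculus is necessary?}

Let $(\R,\W)$ be a relative $\infty$-category, with localization $\gamma : \R \to \Loc$. Morphisms of $\Loc$ are presented by zigzags in $\R$, whose length cannot be bounded in general. For relative 1-categories, Dwyer--Kan \cite{DK} found a condition under which three arrows suffice, and Mazel-Gee \cite{MG1} extended their work to relative $\infty$-categories. For $i,j \geq 1$, let $(\T_{i,j})$ be the condition that for all $x,y \in \R$, inserting an identity defines a weak homotopy equivalence
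\[ [\Wi;\A^{i+j};\Wi](x,y) \to [\Wi;\A^i;\Wi;\A^j;\Wi](x,y) \]
between $\infty$-categories of zigzags from $x$ to $y$. Here $\A$ stands for an arbitrary forward arrow and $\Wi$ for a backward weak equivalence. A \bit{homotopical three-arrow calculus} is the conjunction of all the conditions $(\T_{i,j})$. The main results \cite[Theorems 3.4 and 5.1]{MG1} draw two conclusions from it.
\begin{itemize}
\item The hom-space from $x$ to $y$ is the groupoid completion of the $\infty$-category $\three(x,y)$ of zigzags $x \xleftarrow{\approx} \bullet \to \bullet \xleftarrow{\approx} y$.
\item The Rezk nerve $\NR(\R,\W)$ is a Segal space, which is complete if $(\R,\W)$ is saturated.
\end{itemize}
The second generalizes a theorem of Low--Mazel-Gee \cite{LMG}. In the first, the hom-space is taken in the hammock localization. Arakawa--Cnossen \cite{AC2} have since identified it with $\hom_\Loc(x,y)$, and have given a uniform treatment of the hom-space formula and the Segal condition for left, right, and two-sided fractions \cite[Theorem 2.4 and Corollary 2.5]{AC2}.

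These are all sufficient conditions. In this paper we find the necessary ones. Say that $(\R,\W)$ admits a \bit{weak three-arrow calculus} if
\begin{itemize}
\item the homotopy type of $\three(x,y)$ is \bit{invariant} under weak equivalences in $x$ and in $y$, and
\item for each $n \geq 2$, inserting identities defines a weak homotopy equivalence $\kappa_n$ from the $\infty$-category of zigzags of type $[\A^n]$ to that of zigzags of type $[\A;\Wi;\A;\cdots;\Wi;\A]$, \textit{with the endpoints left free}.
\end{itemize}
This is implied by a homotopical three-arrow calculus, and is strictly weaker. There is an analogous notion for every \textit{frame}, i.e.\ every shape of zigzag in which all arrows but one are weak equivalences. This includes an infinitely long \textit{stable frame}, for which invariance is automatic.

\begin{thm*}[\ref{thm calculus} and \ref{thm complete}]
Let $(\R,\W)$ be any relative $\infty$-category.
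\begin{enumerate}
\item It admits a weak three-arrow calculus if and only if three-arrow zigzags compute its hom-spaces and its Rezk nerve is a Segal space. The same holds for every frame.
\item Its Rezk nerve is a Segal space if and only if it admits a weak calculus for the stable frame.
\item In that case, its Rezk nerve is complete if and only if the inclusion of $\W$ into its saturation is a weak homotopy equivalence. This holds whenever $\W$ has the two-out-of-six property.
\end{enumerate}
\end{thm*}

\noindent This answers the question of when the Rezk nerve is a (complete) Segal space, which was raised in \cite{MG2} and partially answered in \cite[\S 5]{MG1}. Next, we determine how much of the conclusion survives when only part of a calculus is available.

\begin{thm*}[\ref{thm fundamental} and \ref{cor one pair}]
The map $|\three(x,y)| \to \hom_\Loc(x,y)$ is
\begin{itemize}
\item $(i+j-2)$-connected if the single condition $(\T_{i,j})$ holds, and
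\item $d$-connected if $\three(x,y)$ is invariant and $\kappa_n$ is $(d+2-n)$-connected for $2 \leq n \leq d+2$.
\end{itemize}
\end{thm*}

\noindent All of these bounds are optimal, already for finite posets (Example \ref{ex main}). In particular, any infinite set of the conditions $(\T_{i,j})$ implies the three-arrow formula, while no finite set does.

It remains to ask whether the formula by itself implies a calculus. It does not: there is a counterexample with six elements (Example \ref{ex horn}). But the formula does imply a calculus once it is required to be stable under base change. An \bit{acyclic three-arrow calculus} is defined like a weak one, except that the functors $\kappa_n$ need only have acyclic homotopy fibers, with composition required to factor through $\kappa_2$ after groupoid completion.

\begin{thm*}[\ref{thm converse}]
A saturated relative $\infty$-category admits an acyclic three-arrow calculus if and only if three-arrow zigzags compute the hom-spaces of $\R \times_\Loc \D$ for every functor $\D \to \Loc$.
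\end{thm*}

\noindent Here ``acyclic'' cannot be replaced by ``weak''. Along the way we characterize the functors which are localizations after every base change (Theorem \ref{thm universal}). It follows that in the saturated case, being such a \textit{universal localization} differs from having a complete Segal Rezk nerve only by perfect subgroups of fundamental groups (Corollary \ref{cor universal}).

\begin{rem}
We do not give a criterion for the three-arrow formula in isolation, that is, without either the Segal condition or stability under base change. In Example \ref{ex horn} the formula holds because two failures of the Segal condition cancel, so it is not equivalent to any of the calculi considered here.
\end{rem}

\begin{rem}
We make no use of hammocks, and rely instead on Mazel-Gee's theorem that the Rezk nerve presents the localization. The idea of reading off hom-spaces from the Segalification of the Rezk nerve is central to \cite{AC2}. The use of Quillen's Theorem B to compare zigzags with the Rezk nerve goes back to \cite{BK,LMG}. Barkan--Steinebrunner \cite{BS} give a closed formula for Segalification; our estimates use the small object argument instead. A 1-categorical precursor of our graded connectivity hypotheses is the localization criterion of Kahn--Sujatha \cite[\S 2]{KS}. For the relation to Hinich's criterion, see Remark \ref{rem hinich}.
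\end{rem}

\subsection{Conventions}

We work invariantly with $\infty$-categories, and we cite \cite{MG1,MG2} by their arXiv numbering. The subcategory $\W \subset \R$ contains all equivalences, and is not assumed to have any other property. It is \textit{saturated} if it consists of all the maps inverted by $\gamma$. We write $|\C|$ for the groupoid completion of an $\infty$-category $\C$. A functor is a \textit{weak homotopy equivalence} if it becomes an equivalence under $|{-}|$; connectivity and acyclicity of functors are understood in the same way.

We write $\Ner(\C)$ for the complete Segal space of $\C$. The \textit{Rezk nerve} of $(\R,\W)$ is the simplicial space
\[ N = \NR(\R,\W), \qquad N_n = |\Fun([n],\R)^\W| , \]
where the superscript indicates that the morphisms are the natural weak equivalences. For a simplicial space $X$, we write
\[ \sigma_n : X_n \to S_n(X) = X_1 \times_{X_0} \cdots \times_{X_0} X_1 \]
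for the $n$th Segal map, and $X(x,y)$ for the fiber of $X_1 \to X_0 \times X_0$ over $(x,y)$. We use the following two theorems.
\begin{itemize}
\item[(R1)] The natural map $N \to \Ner(\Loc)$ is the initial map from $N$ to a complete Segal space (\cite[Theorem 3.8]{MG2}; see also \cite{AC1}).
\item[(R2)] If $Y$ is a Segal space, then the initial map $Y \to \widehat{Y}$ to a complete Segal space is surjective on $\pi_0$ in degree $0$, and is fully faithful: $Y_n \simeq Y_0^{n+1} \times_{\widehat{Y}_0^{n+1}} \widehat{Y}_n$ for all $n$ (\cite[Theorem 7.7]{Rezk}).
\end{itemize}

A map of spaces is \textit{$c$-connected} if its fibers are $(c-1)$-connected. Thus ``$0$-connected'' means surjective on $\pi_0$, the condition is empty for $c<0$, and ``$\infty$-connected'' means an equivalence. A space is \textit{acyclic} if it has the integral homology of a point, and a map is acyclic if its fibers are. We use the following standard facts; for (C3), see \cite{HH,Raptis}.
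\begin{itemize}
\item[(C1)] Both the $c$-connected maps and the acyclic maps are closed under coproducts, base change, cobase change, and finite or sequential composition.
\item[(C2)] Suppose that $gf$ is $c$-connected. If $f$ is $(c-1)$-connected, then $g$ is $c$-connected. If $g$ is $(c+1)$-connected, then $f$ is $c$-connected.
\item[(C3)] The acyclic maps are the epimorphisms of the $\infty$-category of spaces. Hence if $f$ and $gf$ are acyclic then so is $g$, and the cobase change of an acyclic map $f$ along a map that factors through $f$ is an equivalence. An acyclic map has perfect kernel on fundamental groups, and is an equivalence if these kernels vanish.
\end{itemize}

\subsection{Outline}

The sections have the following contents.
\begin{itemize}
\item In \S\ref{section frames}, we define frames, and show that an invariant frame models the hom-spaces and the Segal maps of the Rezk nerve.
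\item In \S\ref{section fundamental}, we define weak and acyclic calculi, and prove the quantitative and acyclic forms of the hom-space formula.
\item In \S\ref{section segal}, we characterize the Segal and completeness conditions, and analyze the conditions $(\T_{i,j})$.
\item In \S\ref{section converse}, we characterize universal localizations and prove the converse theorem.
\item In \S\ref{section examples}, we show by examples that these results are optimal.
\end{itemize}

\section{Zigzags and frames in relative $\infty$-categories}\label{section frames}

In this section we translate statements about zigzags into statements about the Rezk nerve. We set up notation in \S\ref{subsection zigzags}, record a form of Theorem B in \S\ref{subsection sharp}, and carry out the translation in \S\ref{subsection invariant}.

\subsection{Zigzags and frames}\label{subsection zigzags}

A \bit{word} $\m$ is a finite sequence of the letters $\A$, $\W$, and $\Wi$. As in \cite[\S 2.2]{MG1}, it determines a relative poset with endpoints $s$ and $t$, in which the letters stand respectively for a forward arrow, a forward weak equivalence, and a backward weak equivalence.

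\begin{notn}
We write $\Z(\m) = \Fun(\m,\R)^\W$ for the $\infty$-category of zigzags of type $\m$ and natural weak equivalences. Evaluation at the endpoints gives functors $s,t : \Z(\m) \to \W$. We write $\Z(\m)_{x,\bullet}$, $\Z(\m)_{\bullet,y}$, and $\m(x,y)$ for the fibers of $s$, $t$, and $(s,t)$. Thus $N_n = |\Z(\A^n)|$ and $N_0 = |\W|$.
\end{notn}

We recall two facts from \cite[\S 2.5]{MG1}. First, $\Z([\m;\m']) \simeq \Z(\m) \times_\W \Z(\m')$. Second, $s : \Z(\m) \to \W$ is a cocartesian fibration if $\m$ begins with $\Wi$, and a cartesian fibration if $\m$ begins with $\A$ or $\W$. The co/cartesian morphisms are those which are equivalences at every vertex other than $s$, so \bit{transport} along a weak equivalence simply composes it with the first arrow. The same statements hold for $s : \Z(\m)_{\bullet,y} \to \W$, and dually for $t$.

Let $\omega_k = [\cdots;\W;\Wi]$ be the alternating word of length $k$, and let $\bar\omega_k = [\Wi;\W;\cdots]$ be its reverse. Inserting identities at the outer ends, we define
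\[ \Z(\omega) = \colim_k \Z(\omega_k), \qquad \Z(\bar\omega) = \colim_k \Z(\bar\omega_k) \]
as $\infty$-categories over $\W \times \W$. For concatenations involving $\omega$ or $\bar\omega$, we define $\Z$ by the fiber product formula above. Recall that filtered colimits in $\Cati$ commute with fiber products and with $|{-}|$.

\begin{defn}
A \bit{frame} is an expression $\m = [\uu;\A;\vv]$, where either $\uu$ and $\vv$ are (possibly empty) words in the letters $\W$ and $\Wi$, or else $\uu = \omega$ and $\vv = \bar\omega$. The latter is the \bit{stable frame}. The main example is $\three = [\Wi;\A;\Wi]$.
\end{defn}

For a frame $\m$, applying $\gamma$ and composing defines a functor $\Z(\m) \to \Ner(\Loc)_1$. Precisely, we map to the $\infty$-groupoid of zigzags of type $\m$ in $(\Loc,\Loc^\simeq)$, which is equivalent to $\Ner(\Loc)_1$ by inserting identities. On fibers we obtain the \bit{comparison maps}
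\[ |\m(x,y)| \to \hom_\Loc(x,y) . \]
We say that $\m$ \bit{computes the hom-spaces} of $(\R,\W)$ if these are all equivalences.

\begin{lem}\label{lem padding}
For any frame $[\uu;\A;\vv]$ and any functor $\E \to \W$, the functors $\E \to \Z(\uu) \times_\W \E$ and $\E \to \E \times_\W \Z(\vv)$ that insert identities are weak homotopy equivalences.
\end{lem}

\begin{proof}
By induction and passage to the colimit, we may assume that the word has one letter. Then $\Z(\uu) \simeq \Fun([1],\W)$, and the functor in question is left or right adjoint to the projection to $\E$. The same goes for $\vv$.
\end{proof}

\subsection{Supporting material: sharp functors}\label{subsection sharp}

\begin{defn}
A functor $\E \to \B$ is \bit{sharp} if for every functor $\B' \to \B$, the map $|\B' \times_\B \E| \to |\B'| \times_{|\B|} |\E|$ is an equivalence.
\end{defn}

The first part of the next lemma is Quillen's Theorem B.

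\begin{lem}\label{lem sharp}
A functor $\E \to \B$ is sharp in each of the following cases.
\begin{enumerate}
\item It is a cartesian or cocartesian fibration whose transport functors are weak homotopy equivalences.
\item It is the colimit of a sequence of $\infty$-categories over $\B$, of which infinitely many are cartesian fibrations and infinitely many are cocartesian fibrations.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Phi(\B') = |\B' \times_\B \E|$. Every $\infty$-category is the colimit of its simplices, and base change along a co/cartesian fibration preserves colimits \cite{AF}. So in both cases
\begin{equation}\label{eq simplices}
\Phi(\B') \simeq \colim_{[n] \to \B'} \Phi([n]) .
\end{equation}

We claim that for each $[n] \to \B$, the maps $\Phi(\{0\}) \to \Phi([n]) \leftarrow \Phi(\{n\})$ are equivalences. For a cocartesian fibration over $[n]$, the inclusion of the fiber over $n$ is a right adjoint, and the inclusion of the fiber over $0$ is homotopic to its composite with transport. Dual statements hold for cartesian fibrations. This proves the claim in case (1). In case (2), use the cocartesian terms for the vertex $n$ and the cartesian terms for the vertex $0$.

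Applying the claim also to $[i] \subset [n]$, we see that every vertex inclusion, and hence every map of simplices over $\B$, is sent by $\Phi$ to an equivalence. By \eqref{eq simplices} and descent in spaces, it follows that $\Phi([n]) \simeq |[n]| \times_{|\B|} |\E|$. The case of a general $\B'$ follows from \eqref{eq simplices}, since colimits of spaces are universal.
\end{proof}

\subsection{Invariant frames and the Rezk nerve}\label{subsection invariant}

\begin{defn}
A nonempty word $\m$ is \bit{invariant} if all the transport functors between the $\infty$-categories $\m(x,y)$, in either variable, are weak homotopy equivalences. The stable frame is always considered to be invariant.
\end{defn}

\begin{lem}\label{lem invariant}
Let $\m$ be an invariant word or the stable frame. Then the functors
\[ s,t : \Z(\m) \to \W, \qquad t : \Z(\m)_{x,\bullet} \to \W, \qquad s : \Z(\m)_{\bullet,y} \to \W \]
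are sharp, and $|\m(x,y)|$ is the fiber of $|\Z(\m)| \to |\W| \times |\W|$ over $(x,y)$. If $\m$ is a word, then the transport functors of $s,t : \Z(\m) \to \W$ are weak homotopy equivalences.
\end{lem}

\begin{proof}
For the stable frame, $\Z(\m) = \colim_k \Z([\omega_k;\A;\bar\omega_k])$, so Lemma \ref{lem sharp}(2) applies to all four functors. For a word, the last two functors are sharp by Lemma \ref{lem sharp}(1). A transport functor $\Z(\m)_{x,\bullet} \to \Z(\m)_{x',\bullet}$ lies over $\W$ and is a weak homotopy equivalence on each fiber. Since its source and target are sharp over $\W$, it is a weak homotopy equivalence. So $s : \Z(\m) \to \W$ is sharp, and likewise so is $t$. In either case, the description of the fiber follows by applying sharpness first to $s : \Z(\m) \to \W$ and then to $t : \Z(\m)_{x,\bullet} \to \W$.
\end{proof}

\begin{lem}\label{lem necessary}
A frame that computes hom-spaces is invariant.
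\end{lem}

\begin{proof}
We may assume that the frame $\m$ is a word. The co/cartesian lifts of a weak equivalence $w$ form a natural transformation, which $\Z(\m) \to \Ner(\Loc)_1$ carries to a homotopy lying over the path $\gamma(w)$. So the comparison maps intertwine transport along $w$ with composition with $\gamma(w)^{\pm 1}$. The latter is an equivalence.
\end{proof}

\begin{defn}
For a frame $\m = [\uu;\A;\vv]$ and $n \geq 2$, the $n$th \bit{insertion functor}
\[ \kappa_n : \Z(\A^n) \to \Z([\A;\uu;\A;\cdots;\uu;\A]) \]
inserts a copy of $\uu$, consisting of identities, at each of the $n-1$ inner vertices.
\end{defn}

\begin{prop}\label{prop dictionary}
Let $\m$ be an invariant frame.
\begin{enumerate}
\item There are equivalences $|\m(x,y)| \simeq N(x,y)$ over $\hom_\Loc(x,y)$.
\item The map $|\kappa_n|$ is equivalent, under $N_n$, to the Segal map $\sigma_n : N_n \to S_n(N)$.
\end{enumerate}
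\end{prop}

\begin{proof}
By Lemma \ref{lem padding}, $\Z(\A) \to \Z(\m)$ is a weak homotopy equivalence. It lies over $\W \times \W$ and over $\Ner(\Loc)_1$, compatibly. So (1) follows from Lemma \ref{lem invariant}.

For any $\B' \to \W$, the functor $\B' \times_\W \Z([\uu;\A]) \to \B' \times_\W \Z(\m)$ is a weak homotopy equivalence by Lemma \ref{lem padding}. Hence $s : \Z([\uu;\A]) \to \W$ inherits sharpness from $s : \Z(\m) \to \W$. The target of $\kappa_n$ is
\[ \Z(\A) \times_\W \Z([\uu;\A]) \times_\W \cdots \times_\W \Z([\uu;\A]) , \]
and by induction on $n$ this fiber product is therefore preserved by $|{-}|$. Finally, $\kappa_n$ is the fiber product of $\id_{\Z(\A)}$ with $n-1$ copies of $\Z(\A) \to \Z([\uu;\A])$, which is a weak homotopy equivalence over $\W \times \W$. This proves (2).
\end{proof}

\section{Weak and acyclic calculi in relative $\infty$-categories}\label{section fundamental}

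In this section we strengthen the fundamental theorem of homotopical three-arrow calculi \cite[Theorem 3.4]{MG1}. We state the result in \S\ref{subsection statement}, prove an estimate for simplicial spaces in \S\ref{subsection segalification}, and deduce the result in \S\ref{subsection proof}.

\subsection{The fundamental theorem}\label{subsection statement}

\begin{defn}
Let $\m$ be a frame. We say that $(\R,\W)$ admits
\begin{itemize}
\item a \bit{weak $\m$-calculus} if $\m$ is invariant and every $\kappa_n$ is a weak homotopy equivalence, and
\item an \bit{acyclic $\m$-calculus} if $\m$ is invariant, every $\kappa_n$ is acyclic, and the composition map $|\Z(\A^2)| \to |\Z(\A)|$ factors through $|\kappa_2|$.
\end{itemize}
For $\m = \three$ we speak of weak and acyclic \bit{three-arrow calculi}.
\end{defn}

A weak calculus is evidently an acyclic one.

\begin{thm}\label{thm fundamental}
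Let $\m$ be an invariant frame.
\begin{enumerate}
\item Let $0 \leq d \leq \infty$. If $\kappa_n$ is $(d+2-n)$-connected for every $n \geq 2$, then all the comparison maps $|\m(x,y)| \to \hom_\Loc(x,y)$ are $d$-connected.
\item If $(\R,\W)$ admits an acyclic $\m$-calculus, then $\m$ computes its hom-spaces.
\end{enumerate}
\end{thm}

\noindent For finite $d$, the hypothesis of (1) only concerns $n \leq d+2$.

\subsection{Supporting material: Segalification}\label{subsection segalification}

Let $X \to X^\Seg$ denote the initial map from a simplicial space $X$ to a Segal space. We regard simplicial sets as levelwise discrete simplicial spaces, and write $X(K) = \hom(K,X)$. In particular $S_n(X) = X(\Sp^n)$, where $\Sp^n \subset \Delta^n$ is the spine.

\begin{lem}\label{lem horns}
For $n \geq 2$, the map $X(\Lambda^n_1) \to S_n(X)$ is a finite composite of base changes of the maps $X_k \to X(\Lambda^k_1)$ with $2 \leq k < n$.
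\end{lem}

\begin{proof}
Call $T \subset [n]$ \textit{special} if it has at least three elements and contains $a+1$, where $a = \min T$. Put $T^- = T \setminus \{a+1\}$. As $T$ ranges over the special sets, the sets $T$ and $T^-$ list each nondegenerate simplex outside $\Sp^n$ exactly once. Adjoin these pairs to $\Sp^n$ in order of increasing size, and for a fixed size in order of decreasing minimum.

When $T$ is reached, each of its facets other than $T^-$ is already present. Indeed, such a facet is an edge of the spine, or a smaller special set, or of the form $U^-$ for a special set $U$ of the same size as $T$ with minimum $a+1$. So $T$ is attached along its horn $\Lambda^{|T|-1}_1$. The last pair has $T = [n]$, and just before it we have reached $\Lambda^n_1$. Now map into $X$.
\end{proof}

\begin{prop}\label{prop segalification}
For any simplicial space $X$, the map $X_0 \to X^\Seg_0$ is an equivalence. Moreover, the following hold.
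\begin{enumerate}
\item If $\sigma_n$ is $(d+2-n)$-connected for every $n \geq 2$, then $X_1 \to X_1^\Seg$ is $d$-connected.
\item If $\sigma_n$ is acyclic for every $n \geq 2$ and the face map $d_1 : X_2 \to X_1$ factors through $\sigma_2$, then $X_1 \to X_1^\Seg$ is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
We construct $X^\Seg$ by the small object argument. Take either $K^n = \Lambda^n_1$ for all $n \geq 2$, or $K^n = \Sp^n$ for all $n \geq 2$, and let $h_n : X_n \to X(K^n)$ be the restriction. In both cases $X$ is a Segal space if and only if every $h_n$ is an equivalence; for horns this follows from Lemma \ref{lem horns} by induction. Form the pushout
\[ \begin{tikzcd}
\displaystyle\coprod_{n \geq 2} \Big( X_n \times \Delta^n \underset{X_n \times K^n}{\sqcup} X(K^n) \times K^n \Big) \arrow{r} \arrow{d} & X \arrow{d} \\
\displaystyle\coprod_{n \geq 2} X(K^n) \times \Delta^n \arrow{r} & X'
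\end{tikzcd} \]
whose top map is given by evaluation. Let $X^{(\infty)}$ be the colimit of $X \to X' \to X'' \to \cdots$.

The left map becomes an equivalence upon mapping into any Segal space, hence so does $X \to X^{(\infty)}$. The bottom map provides a diagonal filler $X(K^n) \to X'_n$ for the square from $h_n$ to $h'_n$. Since $K^n$ is finite, it follows that $X^{(\infty)}_n \to X^{(\infty)}(K^n)$ is an equivalence. So $X^{(\infty)} \simeq X^\Seg$. Evaluating the pushout in degree $k$, we find that
\begin{itemize}
\item[$(*)$] $X_k \to X'_k$ is the cobase change of a coproduct of maps $h_n$, one for each $n$ and each $\alpha \in \Delta^n_k \setminus K^n_k$, along the maps $\alpha^* : X_n \to X_k$.
\end{itemize}
As $K^n$ contains every vertex, $X_0 \simeq X'_0$, which proves the first assertion.

For (1), take $K^n = \Lambda^n_1$. It suffices to show that $X_1 \to X'_1$ is $d$-connected and that $X'$ again satisfies the hypothesis. We first show by induction that $h_n$ is $(d+2-n)$-connected. By Lemma \ref{lem horns} and the inductive hypothesis, $X(\Lambda^n_1) \to S_n(X)$ is $(d+3-n)$-connected. Its composite with $h_n$ is $\sigma_n$, so (C2) applies.

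Since $\Lambda^n_1$ contains the $(n-2)$-skeleton of $\Delta^n$, only terms with $n \leq k+1$ occur in $(*)$. So $X_k \to X'_k$ is $(d+1-k)$-connected. In particular $X_1 \to X'_1$ is $d$-connected, and hence so is $S_k(X) \to S_k(X')$. For $k \geq 2$, the composite
\[ X_k \to X'_k \xrightarrow{\sigma'_k} S_k(X') \]
agrees with $X_k \to S_k(X) \to S_k(X')$, and so is $(d+2-k)$-connected. By (C2), $\sigma'_k$ is $(d+2-k)$-connected, as required.

For (2), take $K^n = \Sp^n$, so that $h_n = \sigma_n$. It suffices to show that $X_1 \to X'_1$ is an equivalence and that $X'$ again satisfies the hypothesis. We first claim that the long edge $(0,n)^* : X_n \to X_1$ is of the form $\mu_n \sigma_n$. For $n = 2$ this is assumed. Given $\mu_{n-1}$, the factorization is automatically compatible with the last-vertex maps to $X_0$, because $\sigma_{n-1}$ is an epimorphism. We thus obtain a map
\[ \mu_{n-1} \times \id : S_n(X) = S_{n-1}(X) \times_{X_0} X_1 \to S_2(X) , \]
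whose composite with $\sigma_n$ is $\sigma_2 \circ (0,n-1,n)^*$. So $\mu_n = \mu_2 \circ (\mu_{n-1} \times \id)$ proves the claim.

Any edge of $\Delta^n$ outside the spine is the long edge of a face with consecutive vertices. Hence every attaching map in $(*)$ for $k=1$ factors through the corresponding $\sigma_n$, and $X_1 \to X'_1$ is an equivalence by (C3). Consequently $S_k(X) \simeq S_k(X')$. By $(*)$, each $X_k \to X'_k$ is acyclic, so $\sigma'_k$ is acyclic by (C3). Finally, the two maps $d_1, \mu_2 \sigma'_2 : X'_2 \to X'_1 \simeq X_1$ agree after precomposition with the epimorphism $X_2 \to X'_2$, so they agree.
\end{proof}

\subsection{The proof of Theorem \ref{thm fundamental}}\label{subsection proof}

\begin{proof}[Proof of Theorem \ref{thm fundamental}]
By (R1), $N^\Seg \to \Ner(\Loc)$ is the completion of $N^\Seg$, so it is fully faithful by (R2). By Proposition \ref{prop dictionary}(1), the comparison map is therefore the composite
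\[ |\m(x,y)| \simeq N(x,y) \to N^\Seg(x,y) \simeq \hom_\Loc(x,y) . \]
By Proposition \ref{prop dictionary}(2), the hypotheses of the two parts of the theorem are those of the two parts of Proposition \ref{prop segalification} for $X = N$. We conclude by passing to fibers over $N_0 \times N_0 \simeq N_0^\Seg \times N_0^\Seg$.
\end{proof}

\section{From fractions to complete Segal spaces, and back}\label{section segal}

We now give an exact form of the calculus theorem \cite[Theorem 5.1]{MG1}. We treat the Segal condition in \S\ref{subsection segal} and completeness in \S\ref{subsection complete}. In \S\ref{subsection pointed} we compare with the conditions $(\T_{i,j})$.

\subsection{The Segal condition}\label{subsection segal}

\begin{thm}\label{thm calculus}
For any relative $\infty$-category $(\R,\W)$ and any frame $\m$, the following are equivalent.
\begin{enumerate}
\item $(\R,\W)$ admits a weak $\m$-calculus.
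\item $\m$ computes the hom-spaces of $(\R,\W)$, and $\NR(\R,\W)$ is a Segal space.
\end{enumerate}
Moreover, $\NR(\R,\W)$ is a Segal space if and only if $(\R,\W)$ admits a weak calculus for the stable frame.
\end{thm}

\begin{proof}
Both conditions imply that $\m$ is invariant, the second by Lemma \ref{lem necessary}. For an invariant frame, Proposition \ref{prop dictionary}(2) shows that (1) holds if and only if $N$ is a Segal space. In that case $\m$ computes hom-spaces by Theorem \ref{thm fundamental}. The last assertion follows because the stable frame is always invariant.
\end{proof}

For one-sided frames, such as those of left and right fractions, only invariance remains.

\begin{cor}
If $\uu$ or $\vv$ is empty, then $[\uu;\A;\vv]$ computes hom-spaces if and only if it is invariant, and in that case $\NR(\R,\W)$ is a Segal space.
\end{cor}

\begin{proof}
If $\uu$ is empty, then each $\kappa_n$ is an identity functor. If $\vv$ is empty, pass to $(\R^{op},\W^{op})$.
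\end{proof}

\noindent For $[\A;\Wi]$, the statement about hom-spaces is closely related to the derived mapping space lemma of \cite{ACK}.

\subsection{Completeness}\label{subsection complete}

Write $\Wbar \subset \R$ for the \bit{saturation} of $\W$, the subcategory of maps inverted by $\gamma$. Recall that a subcategory containing all equivalences has the \textit{two-out-of-six property} if it contains $f$, $g$, and $h$ whenever it contains $gf$ and $hg$. This implies the two-out-of-three property.

\begin{thm}\label{thm complete}
Suppose that $\NR(\R,\W)$ is a Segal space.
\begin{enumerate}
\item The map $|\Wbar| \to \Loc^\simeq$ is an equivalence. The Rezk nerve is complete if and only if $\W \to \Wbar$ is a weak homotopy equivalence.
\item $\Wbar$ is the smallest subcategory that contains $\W$ and has the two-out-of-six property. In particular, if $\W$ has the two-out-of-six property, then it is saturated and the Rezk nerve is complete.
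\end{enumerate}
\end{thm}

\begin{proof}
Let $N^\simeq \subset N$ be the preimage of the constant simplicial space $\Ner(\Loc^\simeq) \subset \Ner(\Loc)$. By (R1) and (R2), $N^\simeq$ is the \v{C}ech nerve of the surjection $N_0 \to \Loc^\simeq$, so its geometric realization is $\Loc^\simeq$. On the other hand, $N^\simeq = \NR(\Wbar,\W)$ by definition. Its realization is $|\Wbar|$ by (R1), since neither passing to the associated complete Segal space nor inverting morphisms changes realizations. So $|\Wbar| \simeq \Loc^\simeq$. By (R2), $N$ is complete if and only if $|\W| = N_0 \to \Loc^\simeq$ is an equivalence. This proves (1).

Clearly $\Wbar$ has the two-out-of-six property. Let $\mathbf{V} \supset \W$ be any subcategory that has it. By two-out-of-three, membership in $\mathbf{V}$ depends only on the component of a morphism in $N_1 = |\Z(\A)|$. Let $f : x \to y$ lie in $\Wbar$, and choose $g \in N(y,x)$ mapping to the inverse of $\gamma(f)$. By the Segal condition, $(g,f,g)$ defines a point of $N_3$, and by (R2) its edges $(0,2)$ and $(1,3)$ lie in components of identities. This point lies in the component of some chain $(g_1,f',g_2) \in \Z(\A^3)$. Then $f'g_1$ and $g_2f'$ lie in $\mathbf{V}$, so $f'$ does too. As $f$ and $f'$ lie in the same component of $N_1$, we conclude that $f$ lies in $\mathbf{V}$.
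\end{proof}

\begin{rem}
Part (2) extends saturation results known in the presence of a 1-categorical calculus of fractions \cite{DHKS,BM}. Part (1) shows that completeness does not require saturation. For instance, take $\R = [2]$ with $\W$ generated by $0 \to 2$ and $1 \to 2$. This admits a homotopical three-arrow calculus by \cite[Remark 4.2]{LMG}. Its Rezk nerve is complete, since both $\W$ and $\Wbar = [2]$ have a terminal object.
\end{rem}

\subsection{Homotopical three-arrow calculi, revisited}\label{subsection pointed}

Put
\[ \three_k = [\Wi;\A^k;\Wi], \qquad \five_{i,j} = [\Wi;\A^i;\Wi;\A^j;\Wi] . \]
Thus $\three_1 = \three$, and $(\T_{i,j})$ asserts that $\iota : \three_{i+j}(x,y) \to \five_{i,j}(x,y)$ is a weak homotopy equivalence for all $x,y \in \R$. Note that $\iota$ commutes with transport.

\begin{prop}\label{prop pointed}
For $n \geq 2$, the following are equivalent.
\begin{enumerate}
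\item $(\T_{i,j})$ holds for some pair with $i+j = n$.
\item $(\T_{i,j})$ holds for every pair with $i+j \leq n$.
\item The words $\three_k$ are invariant for $1 \leq k \leq n$, and the Segal maps $\sigma_k$ of $N$ are equivalences for $2 \leq k \leq n$.
\end{enumerate}
\end{prop}

The proof uses two lemmas.

\begin{lem}\label{lem one one}
If $(\T_{1,1})$ holds, then $\three$ is invariant.
\end{lem}

\begin{proof}
By duality it suffices to treat the second variable. Let $w : y \to y'$ be a weak equivalence, with transport functor $w^* : \three(x,y') \to \three(x,y)$. Let
\[ r : |\five_{1,1}(x,y)| \xrightarrow{\iota^{-1}} |\three_2(x,y)| \to |\three(x,y)| \]
be the map obtained by composing the two forward arrows. It commutes with transport. Define $\varphi_w : \three(x,y) \to \five_{1,1}(x,y')$ by appending $y \xrightarrow{w} y' \xleftarrow{\id} y'$ to a zigzag.

Consider zigzags $z = (x \leftarrow a \to b \xleftarrow{v} y)$ and $z' = (x \leftarrow a \to b \xleftarrow{v'} y')$. Displaying only the last three arrows, we have the following morphisms of zigzags of type $\five_{1,1}$:
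\begin{align*}
\varphi_\id(z) = (b \xleftarrow{v} y = y = y) &\longrightarrow (b \xleftarrow{v} y \xrightarrow{w} y' \xleftarrow{w} y) = w^*\varphi_w(z), \\
\varphi_w w^*(z') = (b \xleftarrow{v'w} y \xrightarrow{w} y' = y') &\longrightarrow (b \xleftarrow{v'} y' = y' = y') = \varphi_\id(z'), \\
\varphi_\id(z) = (b \xleftarrow{v} y = y = y) &\longrightarrow (b = b = b \xleftarrow{v} y) .
\end{align*}
Each component is $w$, $v$, or an identity. These morphisms are natural in $z$ and $z'$: they are obtained from the diagram $(z,w)$ of type $[\three;\W]$, or the diagram $(z',w)$ of type $[\three;\Wi]$, by restriction along maps of relative posets out of $\five_{1,1} \times [1]$.

The target of the third morphism is $\iota$ applied to $(x \leftarrow a \to b = b \leftarrow y)$, so $r\varphi_\id \simeq \id$. The first two morphisms then give $w^* \circ r\varphi_w \simeq \id$ and $r\varphi_w \circ w^* \simeq \id$.
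\end{proof}

\begin{lem}\label{lem step}
Suppose that $\three_i$ and $\three_j$ are invariant. Then $(\T_{i,j})$ holds if and only if $\three_{i+j}$ is invariant and $N_{i+j} \to N_i \times_{N_0} N_j$ is an equivalence.
\end{lem}

\begin{proof}
We have $\five_{i,j} = [\three_i;\A^j;\Wi]$, so Lemma \ref{lem invariant} gives
\[ |\five_{i,j}(x,y)| \simeq |\Z(\three_i)_{x,\bullet}| \times_{|\W|} |\Z([\A^j;\Wi])_{\bullet,y}| . \]
Transport in $x$ acts through the first factor, by equivalences. Symmetrically, transport in $y$ acts by equivalences. So $\five_{i,j}$ is invariant. Similarly, Lemmas \ref{lem invariant} and \ref{lem padding} give
\[ |\Z(\five_{i,j})| \simeq |\Z(\three_i)| \times_{|\W|} |\Z([\A^j;\Wi])| \simeq N_i \times_{N_0} N_j , \]
and they identify $|\Z(\three_{i+j})| \to |\Z(\five_{i,j})|$ with $N_{i+j} \to N_i \times_{N_0} N_j$.

If $(\T_{i,j})$ holds, then $\three_{i+j}$ inherits invariance from $\five_{i,j}$. Whenever $\three_{i+j}$ is invariant, Lemma \ref{lem invariant} identifies the maps $|\iota|$ with the maps induced by $N_{i+j} \to N_i \times_{N_0} N_j$ on the fibers over $N_0 \times N_0$. The claim follows.
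\end{proof}

\begin{proof}[Proof of Proposition \ref{prop pointed}]
Lemma \ref{lem step} shows that (3) implies (2), and (2) trivially implies (1). Assume (1). If $1 \leq i' \leq i$ and $1 \leq j' \leq j$, then inserting identities and composing forward arrows exhibits the functor in $(\T_{i',j'})$ as a retract of the functor in $(\T_{i,j})$. So $(\T_{i',j'})$ holds. In particular $\three_1$ is invariant, by Lemma \ref{lem one one}. Every $k$ with $2 \leq k \leq n$ is of the form $i'+j'$, so (3) follows from Lemma \ref{lem step} by induction on $k$.
\end{proof}

\begin{cor}\label{cor one pair}
\leavevmode
\begin{enumerate}
\item If $(\T_{i,j})$ holds for a single pair $(i,j)$, then all the comparison maps $|\three(x,y)| \to \hom_\Loc(x,y)$ are $(i+j-2)$-connected.
\item $(\R,\W)$ admits a homotopical three-arrow calculus if and only if $(\T_{i,j})$ holds for infinitely many pairs, if and only if $N$ is a Segal space and every $\three_k$ is invariant. In that case it admits a weak three-arrow calculus.
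\end{enumerate}
\end{cor}

\begin{proof}
For (1), Propositions \ref{prop pointed} and \ref{prop dictionary} show that $\three$ is invariant and that $\kappa_k$ is a weak homotopy equivalence for $k \leq i+j$. So Theorem \ref{thm fundamental}(1) applies with $d = i+j-2$. Part (2) follows directly from the same two propositions.
\end{proof}

\section{Universal localizations and the converse theorem}\label{section converse}

In this section we prove a converse to Theorem \ref{thm fundamental}(2). We state the results in \S\ref{subsection converse statements}, compute one hom-space in \S\ref{subsection simplex}, and give the proofs in \S\ref{subsection converse proofs}.

\subsection{The converse theorem}\label{subsection converse statements}

Let $p : \R \to \D$ be a functor, and let $\W$ be the subcategory that it \textit{creates}, consisting of the maps that $p$ inverts. We call $p$ a \bit{localization} if it induces an equivalence $\Loc \to \D$. For a functor $\D' \to \D$, we equip $\R_{\D'} = \R \times_\D \D'$ with the subcategory $\W_{\D'}$ created by the projection to $\D'$. We call $p$ a \bit{universal localization} if every $\R_{\D'} \to \D'$ is a localization (compare \cite[Tag 02M0]{Kerodon}).

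For a simplex $\tau : [n] \to \D$, we write
\[ \Gamma(\tau) = |\Fun_{/\D}([n],\R)| \]
for the groupoid completion of the $\infty$-category of lifts of $\tau$. The functor $|{-}|$ commutes with base change along a map of $\infty$-groupoids. So $\Gamma(\tau)$ is the fiber of $N_n \to \Ner(\D)_n$ over $\tau$, and
\begin{equation}\label{eq base change nerve}
\NR(\R_{\D'},\W_{\D'}) \simeq N \times_{\Ner(\D)} \Ner(\D') .
\end{equation}
For the same reason, for any frame $\m$ and any objects $\tilde{x} = (x,x')$ and $\tilde{y} = (y,y')$ of $\R_{\D'}$, we have
\begin{equation}\label{eq base change zigzags}
|\m(\tilde{x},\tilde{y})| \simeq |\m(x,y)| \times_{\hom_\D(px,py)} \hom_{\D'}(x',y') .
\end{equation}

\begin{thm}\label{thm universal}
A functor $p : \R \to \D$ is a universal localization if and only if, for every $\tau : [n] \to \D$, the space $\Gamma(\tau)$ is contractible when $n \leq 1$ and acyclic when $n \geq 2$.
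\end{thm}

If $(\R,\W)$ is saturated, then $\W$ is created by $\gamma : \R \to \Loc$, and the notation above applies with $p = \gamma$.

\begin{thm}\label{thm converse}
For a saturated relative $\infty$-category $(\R,\W)$ and a frame $\m$, the following are equivalent.
\begin{enumerate}
\item $(\R,\W)$ admits an acyclic $\m$-calculus.
\item For every functor $\D \to \Loc$, the frame $\m$ computes the hom-spaces of $(\R_\D,\W_\D)$.
\item $\m$ is invariant, and $\gamma$ is a universal localization.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor universal}
The Rezk nerve of a saturated relative $\infty$-category is a complete Segal space if and only if $\gamma$ is a universal localization and each map $N_n \to \Ner(\Loc)_n$ is injective on fundamental groups. The last condition can be omitted if no fundamental group of any $N_n$ has a nontrivial perfect subgroup.
\end{cor}

\begin{proof}
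By (R1), $N$ is a complete Segal space if and only if $N \to \Ner(\Loc)$ is an equivalence. Now combine Theorem \ref{thm universal} with (C3).
\end{proof}

\begin{rem}\label{rem hinich}
Hinich's key lemma \cite[1.3.6]{Hin1} says that $p$ is a localization if every $\Gamma(\tau)$ is contractible. Since this hypothesis is stable under base change, $p$ is then a universal localization. The note \cite{Hin2}, which we do not use, discusses a converse and a reduction to simplices of dimension at most $1$. Example \ref{ex main} shows that for a general functor $p$, the conditions on simplices of bounded dimension do not suffice, and that a universal localization need not have all $\Gamma(\tau)$ contractible.
\end{rem}

\subsection{Supporting material: localizations over a simplex}\label{subsection simplex}

\begin{lem}\label{lem degenerate}
For any $\tau : [n] \to \D$ and any surjection $\alpha : [k] \to [n]$, the map $\alpha^* : \Gamma(\tau) \to \Gamma(\tau\alpha)$ is an equivalence.
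\end{lem}

\begin{proof}
Let $\delta : [n] \to [k]$ select the least element of each fiber of $\alpha$. Then $\alpha\delta = \id$, and $\delta\alpha \leq \id$ is a natural transformation over $[n]$. So $\delta^*$ is inverse to $\alpha^*$.
\end{proof}

Below, $\Sigma$ is the unreduced suspension, so that $\Sigma^k \emptyset = S^{k-1}$.

\begin{lem}\label{lem suspension}
Let $n \geq 1$, let $\W$ be created by a functor $p : \R \to [n]$, and put $\Gamma = \Gamma(\id_{[n]})$. Suppose that $\R_J \to J$ is a localization for each nonempty proper subset $J \subset [n]$. Then for any $x$ over $0$ and $y$ over $n$, we have
\[ \hom_\Loc(x,y) \simeq \Sigma^{n-1} \Gamma . \]
\end{lem}

\begin{proof}
Put $\partial N = N \times_{\Delta^n} \partial\Delta^n$. The inclusion $\Gamma \to N_n$ determines a map $\Gamma \times \Delta^n \to N$ over $\Delta^n$. By Lemma \ref{lem degenerate}, checking degreewise, it induces an equivalence
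\[ N \simeq \partial N \underset{\Gamma \times \partial\Delta^n}{\sqcup} \Gamma \times \Delta^n . \]
The simplicial space $\partial\Delta^n$ is the colimit of its faces $\Delta^J$. By \eqref{eq base change nerve} and the universality of colimits, $\partial N \to \partial\Delta^n$ is thus the colimit of the maps $\NR(\R_J,\W_J) \to \Delta^J$. By (R1) and our hypothesis, it induces an equivalence on associated $\infty$-categories.

Write $\B$ for the $\infty$-category associated to $\partial\Delta^n$. By (R1) again, $\Loc$ is the pushout of $\B \leftarrow \Gamma \times \B \to \Gamma \times [n]$, whose left map is the projection. In other words, $\Loc$ is the colimit in $(\Cati)_{\B/}$ of the constant $\Gamma$-indexed diagram at $[n]$.

We compute this using simplicial categories \cite[\S\S 1.1.5 and 2.2.5]{HTT}. The simplicial categories $B = \mathfrak{C}[\partial\Delta^n]$ and $\mathfrak{C}[\Delta^n]$ differ only in the mapping complex from $0$ to $n$, where they are given by $\partial I \subset I$ for the cube $I = (\Delta^1)^{n-1}$. For a simplicial set $T$ under $\partial I$, let $B_T$ be obtained from $B$ by replacing this mapping complex with $T$. The functor $T \mapsto B_T$, with values in simplicial categories under $B$, is left adjoint to the functor taking $F : B \to C$ to the mapping complex $C(F0,Fn)$. So it is left Quillen, and preserves homotopy colimits. As $B_I = \mathfrak{C}[\Delta^n]$, we find that $\Loc$ is presented by $B_T$, where $T$ is the colimit of the constant $\Gamma$-indexed diagram at $I \simeq \pt$ in spaces under $\partial I \simeq S^{n-2}$. This colimit is the join $\Gamma * S^{n-2} \simeq \Sigma^{n-1}\Gamma$.
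\end{proof}

\subsection{The proofs of Theorems \ref{thm universal} and \ref{thm converse}}\label{subsection converse proofs}

\begin{proof}[Proof of Theorem \ref{thm universal}]
Suppose that the conditions on the spaces $\Gamma(\tau)$ hold. They are stable under base change, so it suffices to show that $p$ is a localization. The map $N \to \Ner(\D)$ is an equivalence in degrees $0$ and $1$, so in degree $n$ it is the Segal map $\sigma_n$ of $N$. Hence each $\sigma_n$ is acyclic, and $d_1 : N_2 \to N_1$ factors through $\sigma_2$. By Proposition \ref{prop segalification}(2), the map of Segal spaces $N^\Seg \to \Ner(\D)$ is an equivalence in degrees $0$ and $1$, and hence an equivalence. By (R1), $\Loc \simeq \D$.

Conversely, let $p$ be a universal localization and let $\tau : [n] \to \D$. If $n=0$, then $\Gamma(\tau)$ is the localization of the fiber $\R_{[0]}$ at all its morphisms, so it is contractible. If $n \geq 1$, then Lemma \ref{lem suspension} applies to $\R_{[n]} \to [n]$, whose fibers are nonempty by the previous case. It shows that $\Sigma^{n-1}\Gamma(\tau)$ is contractible. So $\Gamma(\tau)$ is contractible if $n=1$, and acyclic if $n \geq 2$.
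\end{proof}

\begin{proof}[Proof of Theorem \ref{thm converse}]
Assume (1). By Propositions \ref{prop dictionary} and \ref{prop segalification}, $N \to N^\Seg$ is an equivalence in degrees $0$ and $1$. By (R1) and (R2), the invertible points of $N_1^\Seg \simeq N_1$ form the components of the morphisms inverted by $\gamma$. By saturation, their union is $|\Fun([1],\W)|$, which is equivalent to $N_0$ via the degeneracy. So $N^\Seg$ is complete, and therefore $N^\Seg \simeq \Ner(\Loc)$. Thus $N \to \Ner(\Loc)$ is an equivalence in degrees $0$ and $1$, and is the acyclic map $\sigma_n$ in degree $n \geq 2$. Theorem \ref{thm universal} now gives (3).

Assume (3). As in the proof of Theorem \ref{thm universal}, each $\sigma_n$ is acyclic and $d_1$ factors through $\sigma_2$. By Proposition \ref{prop dictionary}, this gives (1).

It remains to compare (2) with (3). Each implies that $\m$ computes the hom-spaces of $(\R,\W)$: for (2) take $\D = \Loc$, and for (3) use (1) and Theorem \ref{thm fundamental}(2). So we may assume this, and then $\m$ is invariant by Lemma \ref{lem necessary}. Given $\D \to \Loc$, write $\Loc'$ for the localization of $(\R_\D,\W_\D)$. By \eqref{eq base change zigzags}, the composite
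\[ |\m(\tilde{x},\tilde{y})| \to \hom_{\Loc'}(\tilde{x},\tilde{y}) \to \hom_\D(x',y') \]
is an equivalence. Hence $\m$ computes the hom-spaces of $(\R_\D,\W_\D)$ if and only if $\Loc' \to \D$ is fully faithful. This functor is essentially surjective because $\gamma$ is, so (2) and (3) are equivalent.
\end{proof}

\section{Optimality}\label{section examples}

We conclude with three examples. In each, $\R$ is a finite poset and $\W$ is created by a monotone surjection $p : \R \to [n]$; in particular $(\R,\W)$ is saturated. For a nonempty subset $J \subset [n]$, let $P(J)$ be the poset of sections of $p$ over $J$. By Lemma \ref{lem degenerate}, the fiber of $N_k \to \Delta^n_k$ over a simplex with image $J$ is $|P(J)|$. In our examples $|P(J)|$ is contractible whenever $J$ has at most two elements, so that $N_k \to \Delta^n_k$ is the Segal map $\sigma_k$.

\begin{lem}\label{lem extrema}
If each fiber of $p$ has a least and a greatest element, then every $\three_k$ is invariant.
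\end{lem}

\begin{proof}
Given a zigzag $x \leftarrow c_0 \to \cdots \to c_k \leftarrow y$, replace $c_0$ by the least element of its fiber, and then $c_k$ by the greatest element of its fiber. Each of these operations is comparable to the identity. So $\three_k(x,y)$ deformation retracts onto the subposet on which $c_0$ is least and $c_k$ is greatest. Transport restricts to an isomorphism between these subposets.
\end{proof}

\begin{ex}\label{ex main}
Let $n \geq 2$, and let $G$ be a finite poset, possibly empty. Let $Q$ be obtained from $G$ by adjoining a new least element $\bot$ and a new greatest element $\top$. Define $\R(n,G)$ to have fiber $\{x\}$ over $0$, fiber $\{i\} \times Q$ over $i$ for $0<i<n$, and fiber $\{y\}$ over $n$. The relations between different fibers are as follows:
\begin{itemize}
\item $x < (1,q)$ if and only if $q \neq \bot$;
\item $(i,q) < (i+1,q')$ if and only if $q \leq q'$;
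\item $(n-1,q) < y$ if and only if $q \neq \top$;
\item every element over $i$ is below every element over $j$ whenever $j \geq i+2$.
\end{itemize}
This is a partial order. The poset $P(J)$ is the product of the posets $P(J')$ over the maximal intervals $J' \subset J$. For an interval not containing $n$, the section with all coordinates $\top$ is greatest. For an interval not containing $0$, the section with all coordinates $\bot$ is least. So $|P(J)|$ is contractible for $J \neq [n]$. On the other hand, $P([n])$ is the poset of chains $q_1 \leq \cdots \leq q_{n-1}$ in $G$, so $|P([n])| \simeq |G|$.

Thus $\sigma_k$ is an equivalence for $k<n$, while for $k \geq n$ its fibers are points and copies of $|G|$. Every $\three_k$ is invariant by Lemma \ref{lem extrema}, so the same description applies to $|\kappa_k|$. By Proposition \ref{prop pointed}, $(\T_{i,j})$ holds whenever $i+j<n$. By Theorem \ref{thm universal}, $p$ is a localization over each proper face of $[n]$. So by Proposition \ref{prop dictionary} and Lemma \ref{lem suspension}, the comparison map at $(x,y)$ is
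\[ \pt \simeq |\three(x,y)| \longrightarrow \hom_\Loc(x,y) \simeq \Sigma^{n-1}|G| . \]
We make three choices of $n$ and $G$.
\begin{enumerate}
\item Let $r \geq 2$, and take $n = r+1$ and $G = \emptyset$. Then $(\T_{i,j})$ holds for all $i+j \leq r$, but the comparison map $\pt \to S^{r-1}$ is not $(r-1)$-connected. So Corollary \ref{cor one pair}(1) is optimal, and no finite set of the conditions $(\T_{i,j})$ implies the three-arrow formula.
\item Let $2 \leq n \leq d+2$, and take $|G| \simeq S^{d+1-n}$. Then $\kappa_k$ is $(d+2-k)$-connected for every $k \neq n$, and $\kappa_n$ is $(d+1-n)$-connected. But the comparison map $\pt \to S^d$ is not $d$-connected. So none of the bounds in Theorem \ref{thm fundamental}(1) can be lowered.
\item Take $|G|$ acyclic but not contractible, for instance the punctured Poincar\'e homology sphere. Then $p$ is a universal localization by Theorem \ref{thm universal}, and there is an acyclic three-arrow calculus. But the Rezk nerve is not a Segal space. So ``acyclic'' cannot be replaced by ``weak'' in Theorem \ref{thm converse}.
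\end{enumerate}
\end{ex}

\begin{ex}\label{ex horn}
Delete the relation $x < (2,\bot)$ from the six-element poset $\R(3,\emptyset)$. It is not a composite of other relations, so the result is again a poset. Now $P(\{0,2,3\})$ and $P([3])$ are empty, and every other $P(J)$ has a least or a greatest element. So $N \simeq \Lambda^3_1$, which is not a Segal space, and $\Loc \simeq [3]$ by (R1). The frame $\three$ is invariant by Lemma \ref{lem extrema}, and $\Lambda^3_1$ contains every edge of $\Delta^3$. By Proposition \ref{prop dictionary}, $\three$ computes hom-spaces. However, $\kappa_2$ is not even surjective on components. So the three-arrow formula alone implies neither a homotopical, a weak, nor an acyclic three-arrow calculus.
\end{ex}

\begin{ex}\label{ex strict}
Let $\R \to [2]$ have fibers $\{b < c > b'\}$, $\{e < e'\}$, and $\{y\}$, with the order generated by these relations together with
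\[ b<e, \qquad c<e', \qquad c<y, \qquad e<y . \]
Each $P(J)$ has a greatest element. So $N \simeq \Delta^2$ is a complete Segal space, and $\Loc \simeq [2]$.

Suppose that $p(z) \leq p(z')$, and let $g$ be the greatest element of the fiber of $z'$. Then $\three(z,z')$ deformation retracts onto the poset of those $a$ in the fiber of $z$ with $a \leq z$ and $a \leq g$. This poset is $\{e\}$ if $p(z)=1$ and $z'=y$, and otherwise has greatest element $z$. If instead $p(z)>p(z')$, then $\three(z,z')$ is empty. So $\three$ computes hom-spaces, and by Theorem \ref{thm calculus} there is a weak three-arrow calculus.

Nevertheless, $(\T_{1,1})$ fails. The zigzag
\[ b' = b' \to e' \leftarrow e \to y = y \]
lies in a component of $\five_{1,1}(b',y)$ whose objects have their middle weak equivalence over $1 \in [2]$. This component does not meet the image of $\three_2(b',y)$, since $b'$ is minimal and no element over $1$ lies between $b'$ and $y$. So a weak three-arrow calculus is strictly weaker than a homotopical one.
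\end{ex}

\end{document}
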